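\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\var}{\mathrm{Var}}

\title{Adaptive Dantzig estimation of Markov random fields\\ from corrupted samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an Ising model, or of a binary Markov random field of higher order, when the graph is unknown and an adversary has replaced a fraction $\e$ of the observations. Polynomial-time estimators whose error does not grow with the number $p$ of spins have so far required Dobrushin's high-temperature condition. We remove this condition for models of bounded degree and bounded interactions. Like Bertin, Le Pennec and Rivoirard, we minimize an $\ell_1$ norm under a Dantzig constraint that is tightened by a sharp estimate of the variance. At every temperature, $O(p^2\e^{-2}\log p)$ observations give the whole parameter vector with Euclidean error $O(\e\sqrt{\log(1/\e)})$. The same rate holds in total variation under a Poincar\'e inequality, and for trees without external field. A Lasso version of the procedure has the same guarantees and runs in polynomial time. The rate is optimal up to the factor $\sqrt{\log(1/\e)}$.
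\end{abstract}

\section{Introduction}

Methods based on $\ell_1$ minimization are the usual tools for learning graphical models in high dimension. The models considered here are the laws on $\{-1,1\}^p$ of the form
\[
\P_\theta(\si)\propto\exp\Big(\sum_{S\in\cS}\theta_S\si_S\Big),\qquad \si_S=\prod_{i\in S}\si_i,
\]
where $\cS$ is the family of nonempty subsets of $\{1,\dots,p\}$ with at most $t$ elements. The case $t=2$ is the Ising model. The \emph{degree} of $\theta$ is $\max_i\#\{S\ni i:\theta_S\neq0\}$. Its \emph{width} is $\max_i\sum_{S\ni i}|\theta_S|$ and plays the role of an inverse temperature. With clean data, models of bounded degree and width can be learned in polynomial time at every temperature (see \cite{bresler,vmlc,km,lvmc,wsd,vml}).

Now let $\si^1,\dots,\si^n$ be an i.i.d.\ sample from $\P_\theta$. An adversary who knows $\theta$, the sample and the procedure replaces at most $\e n$ of these points by arbitrary points of the cube. Only the resulting list $X_1,\dots,X_n$ is observed. For Ising models, Lindgren et al.\ \cite{lindgren} and Prasad et al.\ \cite{prasad} have bounded the error on each coupling, or on each neighbourhood, under contamination. Such bounds lose a factor $\sqrt p$ when they are added over the vertices. Since the work of Diakonikolas et al.\ \cite{dkklms} and Lai, Rao and Vempala \cite{lrv}, the aim in robust estimation has been a polynomial-time method whose total error is free of the dimension.

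Cheng et al.\ \cite{cdks} reached this aim for Bayesian networks with a known graph, and left unknown graphs and undirected models open. The closest result to ours is due to Diakonikolas, Kane, Stewart and Sun \cite{dkss}. They treat Ising models that satisfy Dobrushin's condition $\max_i\sum_{j\neq i}|\theta_{\{i,j\}}|\le1-a$, with $a>0$ fixed, and whose external field is zero or sufficiently small. From about $p^2/\e^2$ observations, up to logarithms, they obtain the error $O(\e\log(1/\e))$ in Frobenius norm and in total variation. Their method needs the sufficient statistics to concentrate, and it needs to sample from the current estimate. Both requirements fail at low temperature. To our knowledge, it has remained open whether a dimension-free error can be achieved in polynomial time outside Dobrushin's regime.

\subsection{Goals and results}

Our first goal is to answer this question for models of bounded degree, with unknown graph, of any order and at any temperature. Suppose that $\theta$ has degree at most $d$ and width at most $\la$, that $\e$ is smaller than a constant, and that $n\ge 8tp^2\e^{-2}\log(2p/\delta)$. We construct $\hat\theta$, in time polynomial in $n$ and $p^t$, such that with probability at least $1-\delta$
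\begin{equation}\label{headline}
\Big(\sum_{S\in\cS}(\hat\theta_S-\theta_S)^2\Big)^{1/2}\le C\,\e\sqrt{\log(1/\e)}.
\end{equation}
The constants depend only on $t$, $d$ and $\la$. For Ising models they are polynomial in $d$ and $e^\la$. For bounded degree, the rate improves on \cite{dkss} even at high temperature. We know of no earlier dimension-free result of this kind for undirected models of order $t\ge3$.

Our second goal is to estimate the law itself. We obtain the rate (\ref{headline}) in total variation whenever $\P_\theta$ satisfies a Poincar\'e inequality. This covers ferromagnets with bounded external fields in the whole tree-uniqueness regime. We also obtain it for unknown trees without field, at every temperature.

The Dantzig form of the estimator follows Bertin, Le Pennec and Rivoirard \cite{blr}, who adapted the Dantzig selector of Cand\`es and Tao \cite{ct} to density estimation. Their idea is to make the feasible set as small as possible while keeping the truth inside it. For this, they replace an a priori bound on the variance by a sharp estimate computed from the data. Our problem has a similar feature: an a priori bound leads to the rate $\sqrt\e$, and the true variance is an integral that we cannot compute at low temperature. We show that this integral is the mean of an explicit function which is \emph{bounded on the whole cube}. It can therefore be estimated to within $O(\e)$ from the corrupted data, without any sampling. This is the main new ingredient.

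Several other ingredients are borrowed. The score is the interaction screening score of Vuffray et al.\ \cite{vmlc,vml}. Reweighting a sample to reduce its variance, and refining the variance together with the parameter, come from \cite{dkklms,scv,dkss}. Our semidefinite relaxation is a row-wise form of the one used for sparse means in \cite{bdls}. Letting a Dantzig program choose its own threshold goes back to \cite{gt,brt}. Our tail bound for the score uses the Edwards--Sokal coupling \cite{es}. Related bounds for the pseudo-likelihood appear in \cite{chatterjee,dddk}.

\subsection{Outline}

Section \ref{def} defines the constraint and the estimator. Section \ref{results} gives an oracle inequality and its consequences in total variation. Section \ref{lasso} explains how the Lasso makes the procedure efficient. Section \ref{calib} discusses calibration and optimality, and Section \ref{proofs} contains the proofs.

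\section{The Dantzig estimator of the parameter $\theta$}\label{def}

We fix integers $t,d\ge1$ and numbers $\la>0$, $\e\in(0,1/4]$, $\delta\in(0,1)$. Throughout, $\theta$ has width at most $\la$ and
\begin{equation}\label{n}
n\ge 8t\,p^2\e^{-2}\log(2p/\delta).
\end{equation}
We set $K=d\,(5te^{\la})^t$. The letter $C$ denotes a power of $K$ with an absolute exponent, which may change from line to line.

Let $\cS_i=\{S\in\cS:i\in S\}$, so that $|\cS_i|\le p^{t-1}$. An \emph{array} $A=(A_{i,S})$ has one row $A_i\in\R^{\cS_i}$ for each vertex $i$. We use the pair of dual norms
\[
\|A\|_{1,2}=\Big(\sum_i\|A_i\|_1^2\Big)^{1/2},\qquad \|A\|_{\infty,2}=\Big(\sum_i\|A_i\|_\infty^2\Big)^{1/2}.
\]
A parameter $\theta$ is viewed as the array $\theta_{i,S}=\theta_S$, and such arrays are called symmetric. The Euclidean norm $\|\theta\|_2=(\sum_S\theta_S^2)^{1/2}$ is at most $\|\theta\|_{1,2}$. We write $\cB$ for the set of arrays, symmetric or not, whose rows have $\ell_1$ norm at most $\la$. Each row defines a polynomial, which we split for $j\ne i$ as follows:
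\[
A_i(\si)=\sum_{S\ni i}A_{i,S}\si_S,\qquad A_{ij}(\si)=\sum_{S\ni i,j}A_{i,S}\si_S,\qquad A_{i\setminus j}(\si)=A_i(\si)-A_{ij}(\si).
\]

The score at $M\in\cB$ is the array $g(M,\si)_{i,S}=\si_Se^{-M_i(\si)}$. It is centered when $M=\theta$. To describe its variance, we introduce two quadratic forms in $A$, where every polynomial is evaluated at $\si$:
\begin{align}
\Gamma(M,\si)[A]&=\sum_ie^{-2M_i}A_i^2+\sum_{i\ne j}e^{-M_i-M_j+M_{ij}}\big(A_{ij}A_{ji}\cosh M_{ij}-A_{i\setminus j}A_{j\setminus i}\sinh M_{ij}\big),\label{Gamma}\\
q(M,\si)[A]&=\langle A,g(M,\si)\rangle^2-\Gamma(M,\si)[A].\nonumber
\end{align}
We shall see that $q(\theta,\cdot)[A]$ is centered too. When $\|A\|_{1,2}\le1$, the square $\langle A,g(\theta,\si)\rangle^2$ can be of order $p$, whereas $|\Gamma(\theta,\si)[A]|\le C$ for every $\si$.

Maximizing a quadratic form over the unit ball of $\|\cdot\|_{1,2}$ is not a convex problem, so we relax it. Let $\cZ$ be the set of positive semidefinite matrices $Z$, indexed by the pairs $(i,S)$, such that
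\[
\sum_i\sum_{S,S'\in\cS_i}|Z_{(i,S),(i,S')}|\le1\qquad\text{and}\qquad\sum_{(i,S),(j,S')}|Z_{(i,S),(j,S')}|\le p.
\]
This convex set contains $A\otimes A$ whenever $\|A\|_{1,2}\le1$. A quadratic form $q$ extends to a linear function of $Z$, with $q[Z]=\sum_rq[A^r]$ when $Z=\sum_rA^r\otimes A^r$.

Finally, we allow the observations to be reweighted:
\[
\cW=\Big\{w\in\R^n:\ 0\le w_s\le\frac1{(1-\e)n},\ \sum_sw_s=1\Big\},\qquad P_wf=\sum_{s=1}^nw_sf(X_s).
\]
The \emph{excess variance} of $w$ at $M$ is the nonnegative quantity
\[
V(w,M)=\max_{Z\in\cZ}P_w\,q(M,\cdot)[Z].
\]
The following result identifies a threshold at which $\theta$ satisfies a Dantzig constraint, and then bounds its size.

\begin{Th}\label{conc}
There is an event $\Omega$ of probability at least $1-\delta$, depending only on the clean sample, on which the following statements hold for every corruption.
\begin{enumerate}
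\item[(a)] For all $w\in\cW$,
\begin{equation}\label{constraint}
\|P_w\,g(\theta,\cdot)\|_{\infty,2}\le C\Big(\sqrt{\e\,V(w,\theta)}+\e\sqrt{\log(1/\e)}\Big).
\end{equation}
\item[(b)] $\min_{w\in\cW}V(w,\theta)\le C\e$.
\item[(c)] For all $w\in\cW$ and $M\in\cB$, with $\rho=\|M-\theta\|_{1,2}$, each of the numbers $V(w,M)$ and $V(w,\theta)$ is at most twice the other plus $C(\rho+\rho^2)$.
\end{enumerate}
\end{Th}

The threshold in (\ref{constraint}) has the same shape as the one in \cite{blr}: a variance term computed from the data, plus a deterministic term. Here it depends on the weights, so we can tighten the constraint by minimizing $V$. Part (c) allows us to do so at a preliminary estimate of $\theta$.

Inequality (\ref{constraint}) bounds the Euclidean norm of $p$ row thresholds, but it does not say how they are distributed among the rows. We therefore let each row choose its own. For $m\in\R^{\cS_i}$, we define the weighted $\ell_1$ norm $|m|_*=\sum_{S\ni i}(5t)^{|S|-1}|m_S|$. With $\Lambda=8K^2e^\la$, we minimize $|m|_*+\Lambda\eta$ over the pairs $(m,\eta)$ that satisfy $\|m\|_1\le\la$ and the \emph{adaptive Dantzig constraint}
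\[
\forall S\in\cS_i,\qquad\big|P_w\big[\si_Se^{-m(\si)}\big]\big|\le\eta.
\]
Equivalently, we minimize
\[
\Phi_{i,w}(m)=|m|_*+\Lambda\max_{S\in\cS_i}\big|P_w\big[\si_Se^{-m(\si)}\big]\big|.
\]

The estimator is built as follows. Start from $M^0=0$. For $k=1,\dots,k_0=\lceil\log_2(\sqrt p/\e)\rceil$, perform two steps.
\begin{enumerate}
\item Choose $w^k\in\cW$ that minimizes $V(\cdot,M^{k-1})$ to within $\e$.
\item For each $i$, let $M^k_i$ minimize $\Phi_{i,w^k}$ over $\{\|m\|_1\le\la\}$.
\end{enumerate}
The Dantzig estimate $\hat\theta^D$ is a symmetric array of $\cB$ that minimizes the $\|\cdot\|_{1,2}$ distance to $M^{k_0}$, again to within $\e$.

\section{Results for the Dantzig estimator}\label{results}

\subsection{The main result}

We do not assume exact sparsity at first. Set
\[
b_i=\min_{J\subset\cS_i,\,|J|\le d}\ \sum_{S\in\cS_i\setminus J}|\theta_S|,\qquad B_d(\theta)=\Big(\sum_ib_i^2\Big)^{1/2}.
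\]
At low temperature the monomials $\si_S$ can be strongly correlated, so no incoherence condition is available. The following one-sided inequality, an analogue of the local assumption of \cite{blr}, holds at every temperature.

\begin{Prop}\label{local}
Assume that $192K^2\e\le1$. On $\Omega$, for all $w\in\cW$, all $i$ and all $m\in\R^{\cS_i}$, the difference $\Delta=m-\theta_i$ satisfies
\begin{equation}\label{LA}
\|\Delta\|_1\le8K\big(P_w\,\Delta(\si)^2\big)^{1/2}+4\big(|m|_*-|\theta_i|_*\big)+8Kb_i.
\end{equation}
\end{Prop}

Together with Theorem \ref{conc}, it yields an oracle inequality.

\begin{Th}\label{main}
There is an absolute constant $c$ such that, if $\e\le K^{-c}$, then on $\Omega$ and for every corruption,
\begin{equation}\label{oracle}
\|\hat\theta^D-\theta\|_{1,2}\le K^c\Big(\e\sqrt{\log(1/\e)}+B_d(\theta)\Big).
\end{equation}
\end{Th}

The first term of (\ref{oracle}) is the cost of the outliers. Under (\ref{n}) it also absorbs the sampling error. The second is an approximation term, which vanishes for models of degree $d$. The loss is stronger than the Euclidean one, since it bounds $\sum_i(\hat\theta^D_i(\si)-\theta_i(\si))^2$ for every configuration $\si$. All the single-site conditional laws are thus estimated at once.

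\begin{Cor}\label{cor}
Assume that $\e\le K^{-c}$ and that $\theta$ has degree at most $d$. With probability at least $1-\delta$,
\[
\|\hat\theta^D-\theta\|_2\le\|\hat\theta^D-\theta\|_{1,2}\le K^c\e\sqrt{\log(1/\e)}.
\]
If moreover every nonzero $\theta_S$ has modulus at least $\alpha$, then on the same event the set $\{S:|\hat\theta^D_S|>\alpha/2\}$ differs from the support of $\theta$ in at most $4K^{2c}\alpha^{-2}\e^2\log(1/\e)$ elements.
\end{Cor}

The last bound holds because each misclassified set contributes at least $\alpha^2/4$ to the squared error. It does not depend on $p$, even when $\alpha$ is much smaller than $\e$.

\subsection{Results in total variation under global assumptions}

At low temperature, close parameters need not give close laws: a uniform field of size $p^{-3/4}$ has a small Euclidean norm, but it can select one phase of a ferromagnet. We consider two assumptions under which the passage to total variation is valid.

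\begin{itemize}
\item \textbf{Assumption 1.} For some $\chi>0$ and every function $f$ on the cube,
\[
\var_\theta(f)\le\chi\sum_i\E_\theta\,\var_\theta(f\mid\si_{-i}).
\]
In other words, the continuous-time Glauber dynamics has spectral gap at least $1/\chi$. For Ising models with arbitrary external fields, this is known in each of the following cases.
\begin{itemize}
\item Dobrushin's condition holds with margin $a$. Then $\chi=1/a$ \cite{wu}.
\item The extreme eigenvalues of the symmetric matrix of couplings differ by at most $1-a$. Then $\chi=1/a$ \cite{ekz}.
\item The graph has maximum degree $D$, the couplings lie in $[0,\beta]$, and $(D-1)\tanh\beta<1$. Then $\chi$ depends only on $D$ and $\beta$ \cite{ms}.
\end{itemize}
\item \textbf{Assumption 2.} We have $t=2$, the external field is zero, and the support of $\theta$ is an unknown forest. There is no restriction on the temperature.
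\end{itemize}

Under Assumption 2, we let $\tilde\theta$ be the restriction of $\hat\theta^D$ to a maximum spanning tree for the edge weights $(\hat\theta^D_S)^2$.

\begin{Th}\label{tv}
In the setting of Corollary \ref{cor}, the following bounds hold on $\Omega$:
\begin{align*}
\TV(\P_{\hat\theta^D},\P_\theta)&\le\sqrt\chi\,K^c\e\sqrt{\log(1/\e)}&&\text{under Assumption 1},\\
\TV(\P_{\tilde\theta},\P_\theta)&\le2K^c\e\sqrt{\log(1/\e)}&&\text{under Assumption 2}.
\end{align*}
\end{Th}

\section{From the Dantzig estimate to the Lasso}\label{lasso}

Step 1 and the final symmetrization are convex programs. Step 2 is not, because the score is nonlinear in $m$. As in \cite{blr}, there is a Lasso companion to the Dantzig program, and here it supplies a short list of candidates.

Let $\zeta$ range over the values $2^l\e/\sqrt p$, $l=0,1,\dots$, up to the first one that exceeds $8e^\la$. For each $\zeta$, let $m^\zeta$ minimize the convex function
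\begin{equation}\label{lassodef}
m\longmapsto P_w\,e^{-m(\si)}+\zeta|m|_*
\end{equation}
over $\{\|m\|_1\le\la\}$, to within $\zeta^2$. In Step 2, we now take $w=w^k$ and minimize $\Phi_{i,w}$ over the candidates $m^\zeta$ only. We denote the resulting estimator by $\hat\theta^L$.

\begin{Th}\label{efficient}
For a suitable absolute constant $c$, Theorems \ref{main} and \ref{tv} and Corollary \ref{cor} hold with $\hat\theta^L$ in place of $\hat\theta^D$. Moreover, $\hat\theta^L$ can be computed in time polynomial in $n$ and $p^t$.
\end{Th}

This gives the result (\ref{headline}) announced in the introduction.

\section{Calibration and optimality}\label{calib}

The correction $\Gamma$ determines the rate. Without it, the variance in (\ref{constraint}) would be of order one and the threshold would be of order $\sqrt\e$. With it, the threshold is nearly as small as any method could allow, as a standard two-point argument shows.

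\begin{Prop}\label{lower}
Let $h=\min(\la,\,1/2,\,\e e^{2\la}/24)$. For every $n$ and every estimator $\hat\theta$, there are a parameter $\theta$, of degree at most $1$ and width at most $\la$, and an adversary such that $\|\hat\theta-\theta\|_2\ge h/2$ with probability at least $3/8$.
\end{Prop}

So the linear dependence on $\e$ is necessary, and so is some exponential dependence on $\la$. Concerning the remaining factor, Diakonikolas, Kane and Sun \cite{dks} proved that no efficient statistical query algorithm estimates the mean of an $\e$-corrupted binary product law with Euclidean error $o(\e\sqrt{\log(1/\e)})$. Product laws are the case $t=1$ of our model. This is evidence, though not a proof, that the rate (\ref{headline}) is the best possible in polynomial time.

We have not optimized the exponent $c$, and we do not know whether the factor $p^2$ in (\ref{n}) can be reduced for efficient procedures. For dense models, our bound contains the term $B_d(\theta)$. It therefore does not subsume \cite{dkss}, which allows unbounded degree at high temperature.

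\section{Proofs}\label{proofs}

We write $\E$ for $\E_\theta$ and $P_n$ for the empirical measure of the clean sample. For an array $A$, we set
\[
Y_A(\si)=\langle A,g(\theta,\si)\rangle=\sum_iA_i(\si)e^{-\theta_i(\si)}.
\]

\subsection{Properties of the score}

\begin{Lemma}\label{moments}
For every array $A$, we have $\E Y_A=0$ and $\E\,q(\theta,\cdot)[A]=0$.
\end{Lemma}

\begin{proof}
Let $U$ be a set of vertices, and let $H$ be the sum of the terms $\theta_S\si_S$ for which $S$ meets $U$. Then $\P_\theta(\si)e^{-H(\si)}$ does not depend on the spins in $U$. Hence $\E[e^{-H}f]=0$ whenever $f$ is odd in one of these spins. The choice $U=\{i\}$ gives the first claim.

For the second, the diagonal terms of $Y_A^2$ form the first sum in (\ref{Gamma}). For $i\ne j$, take $U=\{i,j\}$, so that $H=\theta_i+\theta_j-\theta_{ij}$. The $(i,j)$ term of $Y_A^2$ is
\[
e^{-H}\,(\cosh\theta_{ij}-\sinh\theta_{ij})\,(A_{ij}+A_{i\setminus j})\,(A_{ji}+A_{j\setminus i}).
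\]
The functions $\sinh\theta_{ij}$, $A_{ij}$ and $A_{ji}$ are odd in both $\si_i$ and $\si_j$, while $\cosh\theta_{ij}$ depends on neither. The function $A_{i\setminus j}$ is odd in $\si_i$ and free of $\si_j$, and symmetrically for $A_{j\setminus i}$. Six of the eight products are therefore odd in $\si_i$ or in $\si_j$. The other two are those in (\ref{Gamma}).
\end{proof}

\begin{Lemma}\label{subg}
If $\|A\|_{1,2}\le1$, then $\E e^{xY_A}\le e^{vx^2/2}$ for all $x\in\R$, where $v=t^2e^{2\la}$.
\end{Lemma}

\begin{proof}
Given $\si$, form a random family $\omega\subset\cS$ by including each $S$ independently with probability $1-\exp(-\theta_S\si_S-|\theta_S|)$. The joint law of $(\si,\omega)$ is proportional to
\[
\prod_{S\notin\omega}e^{-|\theta_S|}\prod_{S\in\omega}\big(e^{\theta_S\si_S}-e^{-|\theta_S|}\big).
\]
Let $F$ be the set of vertices that belong to no member of $\omega$. Given $\omega$ and the spins outside $F$, the spins in $F$ are independent and uniform. Also, with $\la_i=\|\theta_i\|_1$, we have $\P(i\in F\mid\si)=e^{-\theta_i(\si)-\la_i}$.

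Put the vertices in a uniformly random order, independent of $(\si,\omega)$, and define
\[
W=\sum_{i\in F}e^{\la_i}\sum_{S\ni i}\mathbf 1_{\{i\text{ is last in }S\cap F\}}\,|S\cap F|\,A_{i,S}\,\si_S.
\]
Averaging over the order gives $\sum_{i\in F}e^{\la_i}A_i(\si)$. Averaging next over $\omega$ gives $\E[W\mid\si]=Y_A$.

Now condition on the order, on $\omega$ and on the spins outside $F$, and reveal the spins of $F$ in that order. The term of index $i$ in $W$ is $\si_i$ times a function of the spins already known, and its modulus is at most $te^\la\|A_i\|_1$. Since $\cosh y\le e^{y^2/2}$, we get $\E e^{xW}\le e^{vx^2/2}$. Jensen's inequality completes the proof.
\end{proof}

The next lemma is deterministic and holds at every point of the cube, so it applies to the outliers too.

\begin{Lemma}\label{lip}
Let $Z=\sum_rA^r\otimes A^r\in\cZ$, $M\in\cB$ and $\rho=\|M-\theta\|_{1,2}$. For every $\si$,
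\[
|\Gamma(\theta,\si)[Z]|\le C,\qquad\big|\Gamma(M,\si)[Z]-\Gamma(\theta,\si)[Z]\big|\le C\rho,
\]
and
\[
\sum_r\big\langle A^r,g(M,\si)-g(\theta,\si)\big\rangle^2\le e^{2\la}\rho^2.
\]
\end{Lemma}

\begin{proof}
Let $z_i=(\sum_{S,S'}|Z_{(i,S),(i,S')}|)^{1/2}$, so that $\sum_iz_i^2\le1$. Expanding the squares gives
\begin{equation}\label{rows}
\sum_rA^r_i(\si)^2\le z_i^2,\qquad\sum_rA^r_{i\setminus j}(\si)^2\le z_i^2,\qquad\sum_{j\ne i}\sum_rA^r_{ij}(\si)^2\le tz_i^2.
\end{equation}
For the last bound, note that a pair $(S,S')$ is counted only for the vertices $j\in S\cap S'$. Put $\Delta=M-\theta$. Since $|e^{-M_i(\si)}-e^{-\theta_i(\si)}|\le e^\la\|\Delta_i\|_1$, the third claim follows from (\ref{rows}) and the Cauchy--Schwarz inequality.

Let $\alpha_i$, $\beta_{ij}$ and $-\gamma_{ij}$ be the coefficients of $A_i^2$, $A_{ij}A_{ji}$ and $A_{i\setminus j}A_{j\setminus i}$ in (\ref{Gamma}). By (\ref{rows}), any form of this type, with arbitrary coefficients, has modulus at $Z$ at most
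\begin{equation}\label{form}
\max_i|\alpha_i|+t\max_{i\ne j}|\beta_{ij}|+\sum_{i\ne j}|\gamma_{ij}|z_iz_j.
\end{equation}
For $\Gamma(\theta,\si)$, we have $|\alpha_i|,|\beta_{ij}|\le C$ and $|\gamma_{ij}|\le C|\theta_{ij}(\si)|$. The matrix $(|\theta_{ij}(\si)|)_{i\neq j}$ is symmetric, with row sums at most $t\la$. So $\sum_{i\ne j}|\theta_{ij}(\si)|z_iz_j\le t\la$, and the first claim follows.

For $\Gamma(M,\si)-\Gamma(\theta,\si)$, the mean value theorem gives
\[
|\alpha_i|,|\beta_{ij}|\le C\rho,\qquad|\gamma_{ij}|\le C|\Delta_{ij}(\si)|+C\rho|\theta_{ij}(\si)|.
\]
As $z_j\le1$, we have $\sum_{i\ne j}|\Delta_{ij}(\si)|z_iz_j\le t\sum_iz_i\|\Delta_i\|_1\le t\rho$. The second claim now follows from (\ref{form}).
\end{proof}

\subsection{Proof of Theorem \ref{conc}}

\paragraph{The event $\Omega$.} The entries of $g(\theta,\si)$ and of the symmetric matrix of $q(\theta,\si)$ are bounded by $C$, and they are centered by Lemma \ref{moments}. We apply Hoeffding's inequality to these variables and to the products $\si_S\si_{S'}$. There are at most $3p^{2t}$ variables in all. Each empirical mean deviates by more than $\e/p$ times the bound on the variable with probability at most $2\exp(-n\e^2/(2p^2))\le2(\delta/2p)^{4t}$. Hence, with probability at least $1-\delta/2$,
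\begin{equation}\label{E1}
\sup_{\|A\|_{1,2}\le1}|P_nY_A|\le C\e,\qquad\sup_{Z\in\cZ}|P_nq(\theta,\cdot)[Z]|\le C\e,\qquad\max_{S,S'}|(P_n-\E)\si_S\si_{S'}|\le\e.
\end{equation}
Here we used that the absolute entries of $A$ sum to at most $\sqrt p$, and those of $Z$ to at most $p$.

Let $u=2v\log(1/\e)$ and $\|A\|_{1,2}\le1$. By Lemma \ref{subg}, $\P(Y_A^2>y)\le2e^{-y/(2v)}$, so $\E(Y_A^2-u)_+\le4v\e$. We apply symmetrization, the contraction principle for $y\mapsto(y-u)_+$, and the maximal inequality for Rademacher sums (see \cite{blm}). With independent signs $\xi_s$ and $g_s=g(\theta,\si^s)$, this gives
\[
\E\sup_A(P_n-\E)(Y_A^2-u)_+\le2p\,\E\Big\|\frac1n\sum_s\xi_s\,g_s\otimes g_s\Big\|_\infty\le2pe^{2\la}\sqrt{\frac{2\log(2p^{2t})}n}\le2e^{2\la}\e,
\]
where $\|\cdot\|_\infty$ is the largest absolute entry. The functions $(Y_A^2-u)_+$ take values in $[0,pe^{2\la}]$. The bounded differences inequality and (\ref{n}) then show that, with probability at least $1-\delta/2$,
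\begin{equation}\label{E2}
\sup_{\|A\|_{1,2}\le1}P_n(Y_A^2-u)_+\le C\e.
\end{equation}
We define $\Omega$ as the event on which (\ref{E1}) and (\ref{E2}) hold.

\paragraph{Decomposition of $P_w$.} Let $G=\{s:X_s=\si^s\}$, so that $|G|\ge(1-\e)n$. For $w\in\cW$, set
\[
\nu=(1-\e)\sum_{s\notin G}w_s\delta_{X_s},\qquad\mu=P_n-(1-\e)\sum_{s\in G}w_s\delta_{\si^s}.
\]
Then
\begin{equation}\label{dec}
(1-\e)P_w=P_n-\mu+\nu,\qquad0\le\mu\le P_n,\qquad\nu(1)\le\e,\qquad\mu(1)=\e+\nu(1)\le2\e.
\end{equation}

\paragraph{Part (a).} Let $\|A\|_{1,2}\le1$ and write $\Gamma_A=\Gamma(\theta,\cdot)[A]$. By (\ref{E2}),
\[
\mu(Y_A^2)\le2\e u+P_n(Y_A^2-u)_+\le C\e\log(1/\e).
\]
We apply (\ref{dec}) to $Y_A^2-\Gamma_A$, and use (\ref{E1}) and the bound $|\Gamma_A|\le C$ of Lemma \ref{lip}:
\begin{align*}
\nu(Y_A^2)&=(1-\e)P_w(Y_A^2-\Gamma_A)-P_n(Y_A^2-\Gamma_A)+\mu(Y_A^2)+(\nu-\mu)(\Gamma_A)\\
&\le V(w,\theta)+C\e\log(1/\e).
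\end{align*}
By (\ref{dec}) and the Cauchy--Schwarz inequality,
\[
(1-\e)|P_wY_A|\le|P_nY_A|+\sqrt{2\e\,\mu(Y_A^2)}+\sqrt{\e\,\nu(Y_A^2)}\le C\Big(\sqrt{\e V(w,\theta)}+\e\sqrt{\log(1/\e)}\Big).
\]
Taking the supremum over $A$ gives (\ref{constraint}).

\paragraph{Part (b).} Take $w$ uniform on $G$. It belongs to $\cW$, and $\nu=0$. For $Z\in\cZ$, we have $-q(\theta,\si)[Z]\le\Gamma(\theta,\si)[Z]\le C$. So (\ref{E1}) and (\ref{dec}) give $(1-\e)P_wq(\theta,\cdot)[Z]\le C\e$.

\paragraph{Part (c).} Fix $w$ and $Z=\sum_rA^r\otimes A^r\in\cZ$. Let $(M',M'')$ be $(M,\theta)$ or $(\theta,M)$, and put
\[
N(M')=\Big(P_w\sum_r\langle A^r,g(M',\cdot)\rangle^2\Big)^{1/2}.
\]
Lemma \ref{lip} gives $N(M')\le N(M'')+e^\la\rho$ and $N(M'')^2\le V(w,M'')+C(1+\rho)$. Therefore
\begin{align*}
P_wq(M',\cdot)[Z]&\le P_wq(M'',\cdot)[Z]+2e^\la\rho N(M'')+e^{2\la}\rho^2+C\rho\\
&\le2V(w,M'')+C(\rho+\rho^2).
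\end{align*}
It remains to maximize over $Z$.\qed

\subsection{Proof of Proposition \ref{local}}

Let $R^2=\E\Delta(\si)^2$. We first bound each coefficient, as in \cite{km}. Fix $S\ni i$ and let $U=S\setminus\{i\}$. Given all the other spins, a spin takes each value with probability at least $e^{-2\la}/2$. Hence, given the spins outside $U$, each configuration on $U$ has probability at least $(e^{-2\la}/2)^{|U|}$. As a polynomial in the spins of $U$, the function $\si_i\Delta(\si)$ has top coefficient $\sum_{S'\supseteq S}\Delta_{S'}\si_{S'\setminus S}$. Parseval's identity then yields
\[
|\Delta_S|\le e^{\la t}R+\sum_{S'\supsetneq S}|\Delta_{S'}|.
\]

Let $J$ attain the minimum that defines $b_i$. We multiply the last inequality by $(5t)^{|S|-1}$ and sum over $S\in J$. For each $S'\ni i$,
\[
\sum_{S:\,i\in S\subsetneq S'}(5t)^{|S|-1}=(5t+1)^{|S'|-1}-(5t)^{|S'|-1}\le\tfrac14(5t)^{|S'|-1},
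\]
because $e^{1/5}\le5/4$. Thus $|\Delta_J|_*\le KR+|\Delta|_*/4$, where $\Delta_J$ is the restriction of $\Delta$ to $J$.

Put $D=|m|_*-|\theta_i|_*$. The triangle inequality gives $|\Delta_{J^c}|_*\le|\Delta_J|_*+D+2Kb_i$. Hence
\[
|\Delta|_*\le2|\Delta_J|_*+D+2Kb_i\le2KR+\tfrac12|\Delta|_*+D+2Kb_i,
\]
and so $\|\Delta\|_1\le|\Delta|_*\le4KR+2D+4Kb_i$. Finally, (\ref{E1}) and (\ref{dec}) give
\[
R^2\le P_n\Delta(\si)^2+\e\|\Delta\|_1^2\le P_w\Delta(\si)^2+3\e\|\Delta\|_1^2.
\]
Since $4K\sqrt{3\e}\le1/2$, inequality (\ref{LA}) follows.\qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We work on $\Omega$ and assume $192K^2\e\le1$. For $w\in\cW$, let
\[
\tau_i=\max_{S\in\cS_i}\big|P_w\big[\si_Se^{-\theta_i(\si)}\big]\big|
\]
be the smallest threshold at which the true row is feasible. Then $(\sum_i\tau_i^2)^{1/2}$ is the left-hand side of (\ref{constraint}).

\begin{Lemma}\label{dantzig}
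If $\|m\|_1\le\la$, then
\[
\|m-\theta_i\|_1\le8\big(\Phi_{i,w}(m)-\Phi_{i,w}(\theta_i)\big)+16\Lambda\tau_i+16Kb_i.
\]
\end{Lemma}

\begin{proof}
Let $\Delta=m-\theta_i$, $Q=P_w\Delta(\si)^2$ and $\eta=\max_S|P_w[\si_Se^{-m(\si)}]|$. By the mean value theorem,
\[
e^{-\la}Q\le P_w\big[\Delta(\si)\big(e^{-\theta_i(\si)}-e^{-m(\si)}\big)\big]\le(\tau_i+\eta)\|\Delta\|_1.
\]
Hence $8K\sqrt Q\le\frac12\|\Delta\|_1+4\Lambda(\tau_i+\eta)$. Inserting this in (\ref{LA}) gives
\[
\|\Delta\|_1\le8\Lambda(\tau_i+\eta)+8\big(|m|_*-|\theta_i|_*\big)+16Kb_i,
\]
which is the claim.
\end{proof}

Consider iteration $k$, and let $\tau_i$ be computed with $w=w^k$. Since $\theta_i$ is admissible in Step 2, Lemma \ref{dantzig} implies
\begin{equation}\label{row}
\|M^k_i-\theta_i\|_1\le C\big(\tau_i+b_i+\e/\sqrt p\big).
\end{equation}
The last term is not needed here, and is included for use in Section \ref{prooflasso}. The rest of the proof uses Step 2 only through (\ref{row}).

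Let $\rho_k=\|M^k-\theta\|_{1,2}$ and $\rho=\rho_{k-1}$. We apply part (c) of Theorem \ref{conc}, the definition of $w^k$, part (c) again, and then part (b):
\begin{align*}
V(w^k,\theta)&\le2\min_wV(w,M^{k-1})+2\e+C(\rho+\rho^2)\\
&\le4\min_wV(w,\theta)+C(\e+\rho+\rho^2)\le C(\e+\rho+\rho^2).
\end{align*}
Now take the Euclidean norm of (\ref{row}) over $i$ and apply part (a). For some fixed power $C_1$ of $K$,
\[
\rho_k\le C_1\Big(\e\sqrt{\log(1/\e)}+B_d(\theta)+\sqrt{\e\rho}+\sqrt\e\,\rho\Big).
\]
Choose $c$ so that $\e\le K^{-c}$ implies $C_1\sqrt\e\le1/4$. As $C_1\sqrt{\e\rho}\le\rho/4+C_1^2\e$, we obtain
\[
\rho_k\le\tfrac12\rho_{k-1}+C\Big(\e\sqrt{\log(1/\e)}+B_d(\theta)\Big).
\]
Since $\rho_0\le\la\sqrt p$, it follows that $\rho_{k_0}\le\la\e+2C(\e\sqrt{\log(1/\e)}+B_d(\theta))$. Finally, $\theta$ is a symmetric array of $\cB$, so $\|\hat\theta^D-\theta\|_{1,2}\le2\rho_{k_0}+\e$. Enlarging $c$ gives (\ref{oracle}).\qed

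\subsection{Proof of Theorem \ref{tv}}

\paragraph{Under Assumption 1.} Let $\Delta=\hat\theta^D-\theta$ and $f=\exp(\frac12\sum_S\Delta_S\si_S)$. Given $\si_{-i}$, the function $f$ takes two values $e^a\ge e^b$, with $a-b\le\|\Delta_i\|_1$. If $\pi$ is the conditional probability of the first value, then
\[
\var(f\mid\si_{-i})\le\pi(a-b)^2e^{2a}\le\|\Delta_i\|_1^2\,\E[f^2\mid\si_{-i}].
\]
Thus $\var(f)\le\chi\|\Delta\|_{1,2}^2\,\E f^2$. The Hellinger affinity of the two laws is $\E f/\sqrt{\E f^2}$. By Le Cam's inequality,
\[
\TV(\P_{\hat\theta^D},\P_\theta)^2\le1-\frac{(\E f)^2}{\E f^2}\le\chi\|\Delta\|_{1,2}^2,
\]
and Corollary \ref{cor} applies.

\paragraph{Under Assumption 2.} The vector $\tilde\theta$ is a Euclidean projection of $\hat\theta^D$ on the set of forest-supported parameters with zero field. So $\Delta=\tilde\theta-\theta$ has norm $r=\|\Delta\|_2\le2\|\hat\theta^D-\theta\|_2$. It suffices to prove that $\TV(\P_{\tilde\theta},\P_\theta)\le r$, and we may assume that $r\le1$.

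Let $T$ and $\tilde T$ be the two forests. Pinsker's inequality, applied in both directions, gives
\begin{equation}\label{kl}
4\,\TV(\P_{\tilde\theta},\P_\theta)^2\le\sum_S\Delta_S\big(\E_{\tilde\theta}\si_S-\E_\theta\si_S\big).
\end{equation}
In a forest without field, $\E_\theta\si_i\si_j$ is the product of the $\tanh\theta_S$ along the path from $i$ to $j$, and it vanishes if there is no path. An edge of $T\cap\tilde T$ therefore contributes at most $\Delta_S^2$ to (\ref{kl}). An edge of $\tilde T\setminus T$ contributes at most $\frac32\Delta_S^2+\frac12(\E_\theta\si_S)^2$.

For $S\in\tilde T\setminus T$ with endpoints connected in $T$, let $I(S)$ be the set of edges of the connecting path that lie outside $\tilde T$. This set is nonempty because $\tilde T$ has no cycle. The map $S\mapsto I(S)$ is also injective. Indeed, if two edges had the same image, the symmetric difference of the two cycles they close would be a nonempty subgraph of $\tilde T$ with even degrees, which is impossible. Since $|\theta_{S'}|=|\Delta_{S'}|$ on $T\setminus\tilde T$, we get
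\[
\sum_{S\in\tilde T\setminus T}(\E_\theta\si_S)^2\le\sum_{\emptyset\ne I\subset T\setminus\tilde T}\ \prod_{S'\in I}\Delta_{S'}^2\le e^{r^2}-1\le2r^2.
\]
The edges of $T\setminus\tilde T$ are treated in the same way. The right-hand side of (\ref{kl}) is thus at most $\frac32r^2+2r^2\le4r^2$.\qed

\subsection{Proof of Theorem \ref{efficient}}\label{prooflasso}

For the statistical claims, it is enough to check (\ref{row}) for the modified Step 2. Since $\tau_i\le e^\la$, the grid contains a value $\zeta$ such that $8\tau_i\le\zeta\le16\tau_i+\e/\sqrt p$. Let $\Delta=m^\zeta-\theta_i$ and $Q=P_w\Delta(\si)^2$. Taylor's formula gives
\[
P_we^{-m^\zeta(\si)}\ge P_we^{-\theta_i(\si)}-\tau_i\|\Delta\|_1+\tfrac12e^{-\la}Q.
\]
Comparing the values of (\ref{lassodef}) at $m^\zeta$ and at $\theta_i$, we obtain
\[
\zeta\big(|m^\zeta|_*-|\theta_i|_*\big)\le\tau_i\|\Delta\|_1-\tfrac12e^{-\la}Q+\zeta^2.
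\]
Substituting in (\ref{LA}) yields
\[
\|\Delta\|_1\le\Big(8K\sqrt Q-\frac{2e^{-\la}}\zeta Q\Big)+\frac12\|\Delta\|_1+4\zeta+8Kb_i.
\]
The term in parentheses is at most $\Lambda\zeta$, so $\|\Delta\|_1\le C(\tau_i+b_i+\e/\sqrt p)$. Moreover,
\[
\Phi_{i,w}(m^\zeta)-\Phi_{i,w}(\theta_i)\le(K+\Lambda e^\la)\|\Delta\|_1.
\]
The selected candidate has a value of $\Phi_{i,w}$ no larger than that of $m^\zeta$. Lemma \ref{dantzig} then gives (\ref{row}).

For the running time, note that $K\le1/\e\le n$ once $c\ge1$. There are $O(\log n)$ iterations and $O(\log n)$ grid values. The function $V(\cdot,M)$ is convex, and it is evaluated by a semidefinite program on matrices of order at most $p^t$. The problems (\ref{lassodef}) and the final symmetrization are convex too. All the feasible sets are explicit and bounded, all the objectives have polynomially bounded Lipschitz constants, and all the tolerances are at least $\e^2/p$. Each program can therefore be solved in time polynomial in $n$ and $p^t$, for instance by the ellipsoid method \cite{gls}.\qed

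\subsection{Proof of Proposition \ref{lower}}

Consider the two models whose only possibly nonzero coefficient is $\theta_{\{1\}}$, equal to $\la$ in the first and to $\la-h$ in the second. The derivative of $x\mapsto(1+e^{2x})^{-1}$ has modulus at most $2e^{-2x}$. The two laws are therefore at total variation distance at most $2he^{-2(\la-h)}\le\e/4$.

Couple the two clean samples point by point, optimally. By Markov's inequality, they differ in at most $\e n$ points with probability at least $3/4$. On this event, an adversary can turn the second sample into the first. The estimator then returns the same value in both models, and this value is at distance at least $h/2$ from one of the two parameters.\qed

\end{document}
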